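\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\zc}{\mathrm{zc}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
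\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\title{Poincar\'e duality for $\Q_p$-local systems via a compact operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Nizio\l{}, Reinecke and Zavyalov showed that the cohomology of a perfect complex of $\Q_p$-sheaves on a proper rigid-analytic space consists of Banach--Colmez spaces, satisfies Poincar\'e duality, and vanishes in the expected range. We give a short proof of this theorem that uses neither solid modules nor descent for perfect complexes. The class of the diagonal acts on a \v{C}ech complex of Banach modules by a compact quasi-isomorphism, which gives finiteness and duality together. The vanishing follows from a separate lattice argument.
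\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $C$ be an algebraically closed nonarchimedean field of mixed characteristic $(0,p)$, put $*=\Spa(C,\cO_C)$, and let $X$ be a proper rigid-analytic space over $C$. The cohomology of $X$ with $p$-power torsion coefficients is well understood. For smooth $X$, finiteness is due to Scholze \cite{Sch13}, and Poincar\'e duality to Zavyalov \cite{Zav} and Mann \cite{Man}. Li--Reinecke--Zavyalov \cite{LRZ} extended duality to singular $X$, using the dualizing complexes of Bhatt--Hansen \cite{BH}. A limit argument carries these results over to $\Q_p$-local systems that contain a $\Z_p$-lattice.

In general a lattice exists only locally, and the cohomology groups can be large. On the Tate curve, the rank one local system with monodromy $p$ has $H^1\simeq H^2\simeq C$ \cite[Ex.~1.1.4]{LNRZ}. Finiteness and duality nevertheless hold for the pushforward to the $v$-site of the point, in the following sense.

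\begin{definition}[\cite{Col,LB}]
Let $\BC$ be the weak Serre subcategory of sheaves of $\Q_p$-modules on $*_v$ generated by $\Q_p$ and $\cO$. Its objects are the \emph{Banach--Colmez spaces}. Bounded complexes with cohomology in $\BC$ form a triangulated subcategory $D^b_\BC\subset D(*_v,\Q_p)$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of Li--Nizio\l{}--Reinecke--Zavyalov.

\begin{theorem}[Geometric duality; {\cite[Th.~1.1.2]{LNRZ}}]\label{main}
Let $f\colon X\to *$ be a proper rigid-analytic space of dimension $d$, with dualizing complex $\omega_X^{\Q_p}$. Let $\cE$ be a perfect complex of $\Q_p$-modules on $X_v$ with cohomology in degrees $[r,r']$, where $r,r'\in\Z\cup\{\pm\infty\}$.
\begin{enumerate}
\item[(i)] The complex $Rf_*\cE$ belongs to $D^b_\BC$ and has cohomology in degrees $[r,r'+2d]$.
\item[(ii)] The canonical trace $\Tr_f\colon Rf_*\omega_X^{\Q_p}\to\Q_p$ and the cup product induce an isomorphism
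\[
\PD_f\colon Rf_*R\cHom(\cE,\omega_X^{\Q_p})\longrightarrow R\cHom(Rf_*\cE,\Q_p).
\]
\end{enumerate}
\end{theorem}

The dualizing complex and the trace are those of \cite{LNRZ}; we recall them in Construction~\ref{trace}.

\begin{remark}
Kedlaya--Liu \cite{KL} first approached finiteness by the Cartan--Serre method, with compact operators coming from nested covers; see the introduction of \cite{ALBM} for a caveat about their statement. For smooth $X$, finiteness and duality were proved by Ansch\"utz--Le Bras--Mann \cite{ALBM} through a six-functor formalism for solid sheaves on the Fargues--Fontaine curve. An arithmetic version is obtained from analytic stacks in \cite[Rmk.~6.5.12]{ALRS}.

The closest work is \cite{LNRZ}. Its proof needs no six-functor formalism, but it rests on $v$-descent for perfect complexes over period rings, a solid K\"unneth formula, Andreychev's description of dualizable solid modules \cite{And}, and a theory of traces and cycle classes over perfectoid bases. We use none of these four. Apart from the foundations of perfectoid spaces and resolution of singularities, we quote results of two kinds: on torsion coefficients (Theorems~\ref{torsion} and~\ref{LRZ}), and on vector bundles on the Fargues--Fontaine curve of $C$ (Theorem~\ref{ALB}). The sources for both are also used in \cite{LNRZ}.
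\end{remark}

\begin{remark}
Theorem~\ref{main} implies its analog over any nonarchimedean extension of $\Q_p$: the assertions are $v$-local on the base, and dualizing complexes and traces commute with extension of the ground field \cite[Th.~1.3.1]{LRZ}. The papers \cite{ALBM,LNRZ} also treat smooth proper families over general bases and arithmetic duality. We do not reprove those further results.
\end{remark}

\subsection{Idea of the proof}

We keep the outline of \cite{LNRZ}: reduce to a local system $L$ on a smooth $X$, pass to the Fargues--Fontaine curve, and use the class of the diagonal as in \cite[\S6.4]{LRZ}. The problem is then to show that $R\Gamma(X,L\otimes\bB_I)$ is a perfect complex satisfying duality over the ring $B_I$ of functions on an annulus of the curve. We do this at the level of cochains, using two facts about Banach $B_I$-modules.
\begin{enumerate}
\item If $S$ is affinoid perfectoid of countable type, a nearly orthonormal basis of $\cO(S)$ lifts to a basis of the period ring $B_I(S)$ (Proposition~\ref{basis}). So the cohomology is computed by a \v{C}ech complex $K(L)$ of free Banach modules, for which the K\"unneth formula and base change hold term by term.
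\item Exact complexes of free Banach $B_I$-modules are contractible (Proposition~\ref{split}). So the trace is represented by a continuous chain map.
\end{enumerate}
The class of the diagonal is now a cocycle in $K(L)\hot K(L^\vee)$. It is the kernel of an integral operator $u$ on $K(L)$, which is compact because its kernel lies in a completed tensor product. By the projection formula, $u$ acts on cohomology as a nonzero element of $\Q_p$. Hence $K(L)$ is perfect, and since $u$ factors through the duality map, that map is invertible.

For the vanishing bound, we add up local lattices to obtain a subsheaf $L^+\subset L$. It need not be locally constant, but $L^+/p$ is \'etale, so Huber's bound on cohomological dimension applies.

\subsection*{Organization of the paper}
Section~\ref{s:rings} proves facts (1) and (2). Sections~\ref{s:sheaves} and~\ref{s:trace} prepare period sheaves, local systems and the class of the diagonal. The central argument is in Section~\ref{s:duality}, and Theorem~\ref{main} is deduced in Section~\ref{s:geometric}.

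\subsection*{Notation}
All spaces and products are over $*$. Sheaves, cohomology and pushforwards refer to the $v$-topology unless we say otherwise. We also write $\Z_p$ and $\Q_p$ for the sheaves of continuous functions with these values, and we fix an isomorphism $\Z_p(1)\simeq\Z_p$. A \emph{local system} is a finite locally free $\Q_p$-module. Tensor products in derived categories are derived, and $N/t$ is the cone of multiplication by $t$ on $N$.

The following standard facts are used without comment. The $v$-topos is replete in the sense of \cite[\S3.1]{BS}. Pushforward commutes with base change and, for qcqs maps, with filtered colimits of uniformly bounded below complexes. \'Etale sheaves on a locally spatial diamond form a full subcategory of $v$-sheaves, closed under kernels, cokernels and extensions, with unchanged cohomology; membership in it is a local condition \cite[\S14]{Sch17}. Derived $t$-complete modules form a weak Serre subcategory, and such a module $H$ vanishes if $tH=H$ (``Nakayama'') \cite[Tags 091U, 0G1U]{Stacks}.

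\section{Period rings}\label{s:rings}

This section contains all the functional analysis that we need. We fix an interval $I=[a,b]$ with integers $1\le a\le b$.

\subsection{Definition and first properties}

Choose $p^\flat\in\cO_{C^\flat}$ with $(p^\flat)^\sharp=p$. Let $t=[p^\flat]$, and let $t^{1/2}$ be a Teichm\"uller square root of $t$.

\begin{definition}
For an affinoid perfectoid space $S=\Spa(R,R^+)$, put $W_S=W(R^{\flat+})$ and
\[
A^\circ_I(S)=W_S[x,y]/(xy-t^{b-a},\ t^ay-p).
\]
Let $A_I(S)$ be the $t$-adic completion of this ring, and let $B_I(S)=A_I(S)[1/t]$. For $S=*$ we write $W$, $A_I^\circ$, $A_I$ and $B_I$.
\end{definition}

Since $p=t^ay$ and $t^b=px$, it makes no difference whether we complete or localize at $t$ or at $p$. Reducing the presentation modulo $t$ gives
\begin{equation}\label{modt}
A_I(S)/t=R^+/p\otimes_{\F_p}D_I,
\end{equation}
where $D_I$ is $\F_p[x,y]/(xy)$ if $a<b$ and $\F_p[y^{\pm1}]$ if $a=b$. The next lemma goes back to \cite[Lemme~2.1]{Ber}; see also \cite[\S2.2]{LNRZ}.

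\begin{lemma}\label{presentation}
The two relations form a regular sequence, and $A_I^\circ(S)$ is the subring $W_S[t^b/p,\,p/t^a]$ of $W_S[1/pt]$.
\end{lemma}

\begin{proof}
The ring $Q=W_S[x,y]/(xy-t^{b-a})$ is free over $W_S$, so it embeds in $Q[1/t]=W_S[1/t][y^{\pm1}]$. There $h=t^ay-p$ is a nonzerodivisor with quotient $W_S[1/pt]$. It remains to see that $Q/h$ has no $t$-torsion. As $(t,p)$ is a regular sequence in $W_S$, the element $h$ is a nonzerodivisor on $Q/t$. So $tu=hv$ implies $v\in tQ$, and then $u\in hQ$.
\end{proof}

Thus $A_I(S)$ is $t$-torsionfree, and $B_I(S)$ is the ring of functions on the annulus $|t|^b\le|p|\le|t|^a\ne0$ in $\Spa W_S$. In particular, $B_I$ is a principal ideal domain \cite[Th.~2.5.1]{FF}.

We pass from \eqref{modt} to $B_I(S)$ by means of the following observation.

\begin{lemma}\label{nakayama}
Let $N$ be a derived $t$-complete complex of $W$-modules. If $t^{1/2}$ kills $H^*(N/t)$, then it kills $H^*(N)$.
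\end{lemma}

\begin{proof}
Put $H=H^i(N)$. Since $H/tH$ embeds in $H^i(N/t)$, we have $t^{1/2}H=tH$. So the derived complete module $t^{1/2}H$ is $t$-divisible, and it vanishes by Nakayama.
\end{proof}

\subsection{K\"unneth formula for period rings}

A \emph{Banach $B_I$-module} is a topological module $V=V^+[1/p]$, where the \emph{lattice} $V^+$ is a $p$-complete $p$-torsionfree $A_I$-module. Maps and homotopies between Banach modules are required to be continuous. We call $V$ \emph{free} if it is isomorphic to the module $c_0(\Sigma,B_I)$ of families indexed by a set $\Sigma$ and tending to zero. In that case $V\hot V'=c_0(\Sigma,V')$ for every Banach module $V'$.

An affinoid perfectoid space $S$ has \emph{countable type} if $\cO(S)$ contains a dense $C$-subspace of at most countable dimension.

\begin{proposition}\label{basis}
Let $S$ be affinoid perfectoid of countable type. There is a family $(e_k)_{k\in\Sigma}$ in $W_S$, independent of $I$, such that
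\[
c_0(\Sigma,B_I(T))\longrightarrow B_I(S\times T),\qquad (b_k)\longmapsto\sum b_ke_k,
\]
is a topological isomorphism for every affinoid perfectoid $T$. In particular, $B_I(S)$ is free and $B_I(S)\hot B_I(T)\simeq B_I(S\times T)$.
\end{proposition}

\begin{proof}
Write $S=\Spa(R,R^+)$. A Banach space of countable type has Schauder bases that are arbitrarily close to orthogonal \cite[Prop.~2.7.2/3]{BGR}. After scaling, we get a basis $\epsilon_k\in R^+$ of $R$ with $p^{1/4}R^+\subset\widehat\bigoplus_k\cO_C\epsilon_k$. Thus $\bigoplus_\Sigma\cO_C/p\to R^+/p$ admits a map in the opposite direction such that both composites are $p^{1/4}$. This property survives tensoring with $\cO^+(T)/p$. Moreover, the map
\[
R^+/p\otimes_{\cO_C/p}\cO^+(T)/p\longrightarrow\cO^+(S\times T)/p
\]
is an almost isomorphism \cite[proof of Prop.~6.18]{Sch12}. Hence $p^{1/2}$ kills the kernel and cokernel of $\bigoplus_\Sigma\cO^+(T)/p\to\cO^+(S\times T)/p$.

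Let $e_k\in W_S$ lift the class of $\epsilon_k$ in $R^+/p=W_S/(p,t)$. By \eqref{modt}, Lemma~\ref{nakayama} applies to the cone of the resulting map $\widehat\bigoplus_\Sigma A_I(T)\to A_I(S\times T)$. So $t^{1/2}$ kills its kernel and cokernel.
\end{proof}

\subsection{Complexes of Banach modules}

\begin{proposition}\label{split}
Every exact complex of free Banach $B_I$-modules is contractible. Consequently, a quasi-isomorphism between complexes of free Banach $B_I$-modules is a homotopy equivalence.
\end{proposition}

\begin{proof}
For Banach modules $Z$ and $V$, put
\[
E^k(Z,V)=\Ext^k_W(Z^+,V^+)[1/p].
\]
This does not depend on the lattices. Since $W[1/pt]$ is dense in $B_I$, the group $E^0(Z,V)$ consists of the continuous $B_I$-linear maps. By the open mapping theorem, a short exact sequence of Banach modules comes from a short exact sequence of lattices. It therefore induces a long exact sequence of the groups $E^k(-,V)$.

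\step{1}{$E^k(Z,V)=0$ for $k>2$.}
The complex $R\Hom_W(Z^+,V^+)$ is derived $p$-complete, and its reduction modulo $p$ is $R\Hom_{\cO_{C^\flat}}(Z^+/p,V^+/p)$. Every ideal of $\cO_{C^\flat}$ is a countable increasing union of principal ideals, so it has projective dimension at most $1$. Hence $\cO_{C^\flat}$ has global dimension at most $2$, and the claim follows by Nakayama.

\step{2}{$E^k(Z,V)=0$ for $k>0$ if $Z$ is free.}
Take for $Z^+$ the completion of $\bigoplus_\Sigma A_I^\circ$. As $V^+$ is complete,
\[
R\Hom_W(Z^+,V^+)=\prod_\Sigma R\Hom_W(A_I^\circ,V^+)=\prod_\Sigma R\Hom_{A_I^\circ}(A_I^\circ\otimes^L_WA_I^\circ,V^+).
\]
So it suffices to show that a power of $p$ kills the cone of the multiplication map $A_I^\circ\otimes^L_WA_I^\circ\to A_I^\circ$. Both sides are Koszul complexes over the polynomial ring $A_I^\circ\otimes_WW[x,y]$; for the source, this follows from Lemma~\ref{presentation}. Thus the cone is perfect over that ring. It vanishes after inverting $p$, because $A_I^\circ[1/p]=W[1/pt]$ is a localization of $W$. Therefore its identity map is $p$-power torsion.

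\step{3}{Conclusion.}
Let $N$ be an exact complex of free Banach modules. Its modules of cocycles $Z^i$ are closed, hence Banach, and they fit into exact sequences $0\to Z^i\to N^i\to Z^{i+1}\to0$. By the first two steps,
\[
E^1(Z^{i+1},V)\simeq E^2(Z^{i+2},V)\simeq E^3(Z^{i+3},V)=0.
\]
Taking $V=Z^i$ shows that each of these sequences splits continuously. For the last assertion, apply this to the cone.
\end{proof}

A map of Banach modules is \emph{compact} if it is a norm limit of maps that factor through finite free modules. The next statement is a form of the classical Fredholm argument. It takes the place of \cite[Cor.~5.51.1]{And} in \cite{LNRZ}.

\begin{corollary}\label{fredholm}
Let $K$ be a complex of free Banach $B_I$-modules. Suppose that some quasi-isomorphism $u\colon K\to K$ is compact in each degree and zero in all but finitely many degrees. Then $K$ is homotopy equivalent to a bounded complex of finite free modules.
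\end{corollary}

\begin{proof}
Composing $u$ with a homotopy inverse (Proposition~\ref{split}), we may assume that $u$ is homotopic to the identity. Then $K$ is a direct summand of the cone of $1-u$. Up to quasi-isomorphism, this cone is a finite successive extension of shifts of the two-term complexes $1-u^i\colon K^i\to K^i$.

Write $u^i=v+\beta\alpha$ with $\|v\|<1$, $\alpha\colon K^i\to B_I^n$ and $\beta\colon B_I^n\to K^i$. Then $1-u^i=(1-v)(1-\beta'\alpha)$, where $\beta'=(1-v)^{-1}\beta$. By row and column operations, the cones of $1-\beta'\alpha$ on $K^i$ and of $1-\alpha\beta'$ on $B_I^n$ are both quasi-isomorphic to the cone of $\left(\begin{smallmatrix}1&\beta'\\ \alpha&1\end{smallmatrix}\right)$ on $K^i\oplus B_I^n$. So the two-term complexes are perfect in $D(B_I)$, and therefore $K$ is perfect.

Since $B_I$ is principal, there is a quasi-isomorphism $P\to K$ from a bounded complex of finite free modules. It is automatically continuous, so it is a homotopy equivalence by Proposition~\ref{split}.
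\end{proof}

\section{Period sheaves and local systems}\label{s:sheaves}

We now sheafify the period rings and recall the primitive comparison theorem. We then show that perfect complexes are built from local systems.

\subsection{Period sheaves and primitive comparison}

Let $\bA_I$ be the $t$-adic completion of the sheafification of $S\mapsto A_I^\circ(S)$, and put $\bB_I=\bA_I[1/t]$. By repleteness and Lemma~\ref{presentation}, $\bA_I$ is a derived complete $\Z_p$-algebra with $\bA_I/t=\cO^+/p\otimes_{\F_p}D_I$.

\begin{lemma}\label{acyclic}
If $S$ is affinoid perfectoid, then $R\Gamma(S,\bB_I)=B_I(S)$.
\end{lemma}

\begin{proof}
The map $\cO^+(S)/p\to R\Gamma(S,\cO^+/p)$ is an almost isomorphism \cite[Prop.~8.8]{Sch17}. Apply Lemma~\ref{nakayama} to the cone of $A_I(S)\to R\Gamma(S,\bA_I)$, and invert $t$.
\end{proof}

\begin{theorem}[Scholze, Bhatt--Hansen, Heuer]\label{torsion}
Let $g\colon Y\to Z$ be a morphism of proper rigid-analytic spaces.
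\begin{enumerate}
\item[(i)] The map $Rg_*\F_p\otimes_{\F_p}\cO^+/p\to Rg_*(\cO^+/p)$ is an almost isomorphism.
\item[(ii)] On bounded Zariski-constructible complexes of $\Z/p^n$-modules, $Rg_*$ agrees with the \'etale pushforward, and it takes them to complexes of the same kind.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Th.~1.3]{Heu}. For constant sheaves, the first assertion of (ii) is proper base change to perfectoid spaces over $Z$ \cite[Th.~1.4]{Heu}. By composition it follows for pushforwards of constant sheaves along finite maps, and these generate \cite[Prop.~3.6]{BH}. The second assertion is \cite[Th.~3.10]{BH}.

\begin{corollary}\label{primitive}
For $g$ as above, $(Rg_*\Z_p\hot_{\Z_p}\bA_I)[1/p]\simeq Rg_*\bB_I$, where $\hot$ is the derived completed tensor product. If $Z=*$, then $R\Gamma(Y,\Q_p)$ has finite total dimension, $Rg_*\Q_p$ is the associated constant complex, and $Rg_*\Q_p\otimes\bB_I\simeq Rg_*\bB_I$.
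\end{corollary}

\begin{proof}
Let $N$ be the cone of $Rg_*\Z_p\hot\bA_I\to Rg_*\bA_I$. Then $N/t$ is a direct sum of copies of the cone of the map in Theorem~\ref{torsion}(i), so it is bounded below and almost zero. Lemma~\ref{nakayama}, applied to $R\Gamma(T,N)$ for all affinoid perfectoid $T$ over $Z$, gives $N[1/p]=0$.

If $Z=*$, then $R\Gamma(Y,\Z_p)$ is perfect and $Rg_*\Z_p$ is the associated constant complex. Indeed, both claims can be checked modulo $p$, where they follow from Theorem~\ref{torsion}(ii). The completion is then unnecessary.
\end{proof}

\subsection{Digression: perfect complexes of $\Q_p$-modules}

In \cite[\S3.5]{LNRZ}, the following lemma is deduced from descent for categories of lattices. Here is a direct argument with matrices.

\begin{lemma}\label{locsys}
Let $\cE$ be a perfect complex of $\Q_p$-modules on a rigid-analytic space $X$. Then each $\cH^i(\cE)$ is a local system. \'Etale locally on $X$, it has the form $\Lambda[1/p]$ for a finite locally free $\Z_p$-module $\Lambda$.
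\end{lemma}

\begin{proof}
Let $\bar x=\Spa(C',C'^+)\to X$ be the strict localization at a point. It is the limit of its connected affinoid \'etale neighborhoods $U$. Choose such a $U$, a $v$-cover $S\to U$ by a qcqs perfectoid space, and a bounded complex $(P,\partial)$ of summands of finite free modules representing $\cE|_S$. On a clopen partition of $S$, the differential $\partial$ is given by matrices of continuous $\Q_p$-valued functions.

The space $|S_{\bar x}|$ is the limit of the spectral spaces $|S\times_UU'|$ over smaller neighborhoods $U'$. So, after shrinking $U$, an open condition that holds on $S_{\bar x}$ holds on $S$, and a locally constant function on $S_{\bar x}$ extends to $S$. The same is true for any qcqs perfectoid space over $U$.

\step{1}{We may assume that $P^i=\Q_p^{h_i}$ and that $\partial=0$ on $S_{\bar x}$.}
The Betti numbers of $P$ at $s\in|S|$ are invariant under generization and depend only on the image of $s$ in $U$. They therefore take constant values $h_i$ on $S_{\bar x}$. On a clopen neighborhood of any point in the image of $S_{\bar x}$, Gaussian elimination splits off a contractible summand of $P$ and leaves free modules of ranks $h_i$. Finitely many such neighborhoods, which we can make disjoint, cover $S$ after shrinking $U$. Comparing ranks with Betti numbers shows that $\partial=0$ on $S_{\bar x}$.

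\step{2}{We may assume that the descent datum is integral.}
On some qcqs perfectoid $v$-cover $S'\to S\times_US$, the descent isomorphism is represented by a chain map $g\colon p_1^*P\to p_2^*P$. Put $G=\prod_i\mathrm{GL}_{h_i}$. By Step~1, the sheaves $\cH^i(\cE)|_{\bar x}$ are local systems. They are constant, because $G(\Q_p)$-torsors are pro-\'etale \cite[Lem.~10.13]{Sch17} and hence trivial on $\bar x$. So on $S'_{\bar x}$ we have $g=p_2^*\gamma\cdot p_1^*\gamma^{-1}$ for some continuous $\gamma\colon|S_{\bar x}|\to G(\Q_p)$.

Choose a locally constant $\gamma_0$ with $\gamma\in\gamma_0G(\Z_p)$, extend it to $S$, and change the basis of $P$ by $\gamma_0$. Now $g\in G(\Z_p)$ on $S'_{\bar x}$. This is an open condition, so it holds on $S'$ after shrinking $U$.

\step{3}{Conclusion.}
Let $\|\partial\|$ be the largest absolute value of an entry of $\partial$. It is a continuous function on $|S|$, and by Step~2 it is constant on the fibers of the quotient map $|S|\to|U|$. It descends to a continuous map from the connected space $|U|$ to the totally disconnected space $p^{\Z}\cup\{0\}$. This map vanishes on the image of $\bar x$, so $\partial=0$ everywhere. Hence $\cH^i(\cE)|_S=\Q_p^{h_i}$, and the submodule $\Z_p^{h_i}$ descends to $U$ because $g$ preserves it.
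\end{proof}

\section{Trace and cycle class maps}\label{s:trace}

We only need traces for maps between proper rigid-analytic spaces, so we can take them directly from \cite{LRZ}.

\subsection{Trace maps}

For a proper rigid-analytic space $Y$, let $\omega_{Y,n}$ be the dualizing complex with $\Z/p^n$-coefficients of \cite[Th.~3.21]{BH}.

\begin{theorem}[{\cite[Ths.~1.1.1, 1.3.1 and 7.4.7]{LRZ}}]\label{LRZ}
Every morphism $g\colon Y\to Z$ of proper rigid-analytic spaces has a trace $Rg_*\omega_{Y,n}\to\omega_{Z,n}$, compatible with composition and with change of $n$. It identifies $Rg_*\omega_{Y,n}$ with the \'etale Verdier dual of $Rg_*\Z/p^n$. Moreover, $\Ext^{<0}(Rg_*\omega_{Y,n},\omega_{Z,n})=0$.
\end{theorem}

\begin{construction}\label{trace}
Consider the category of derived $p$-complete objects $F\in D(Y_v,\Z_p)$ such that $F/p$ is \'etale. Let $D_\zc(Y)$ be the subcategory where $F/p$ is bounded and Zariski-constructible. It contains $\omega_Y=R\lim_n\omega_{Y,n}$. The internal Hom into $\omega_Y$, formed in the former category, is an exact functor $\bD_Y$ that preserves $D_\zc(Y)$ and commutes with reduction modulo $p$ \cite[Th.~3.36]{BH}. If $Y$ is smooth of pure dimension $d$, then $\omega_Y\simeq\Z_p[2d]$.

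By Theorem~\ref{torsion}(ii) and the vanishing of $\Ext^{-1}$,
\[
\Hom(Rg_*\omega_Y,\omega_Z)=\lim_n\Hom(Rg_*\omega_{Y,n},\omega_{Z,n}).
\]
So we obtain traces $\Tr_g\colon Rg_*\omega_Y\to\omega_Z$ that are compatible with composition. Cup product followed by $\Tr_g$ induces an isomorphism
\begin{equation}\label{verdier}
Rg_*\omega_Y\xrightarrow{\ \sim\ }\bD_Z(Rg_*\Z_p),
\end{equation}
as one checks modulo $p$. In Theorem~\ref{main}, $\omega_X^{\Q_p}$ is $\omega_X[1/p]$ and the trace is $\Tr_f[1/p]$.
\end{construction}

\subsection{The class of the diagonal}

Let $X$ be smooth, proper and connected of dimension $d$, with diagonal $\Delta\colon X\to X^2$ and projections $p_1,p_2\colon X^2\to X$. By \eqref{verdier}, the groups $H^i(X,\Q_p)$ vanish for $i>2d$, and $\Tr_f$ gives an isomorphism $\tr\colon H^{2d}(X,\Q_p)\to\Q_p$. We extend $\tr$ by zero to the other degrees.

\begin{construction}
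A shift of $\Tr_\Delta$ is a map $R\Delta_*\Z_p\to\Z_p[2d]$. Let $[\Delta]\in H^{2d}(X^2,\Q_p)$ be the image of $1$. By Corollary~\ref{primitive} for $\Delta$, this map induces a $\bB_I$-linear map $R\Delta_*\bB_I\to\bB_I[2d]$. Tensoring with a perfect complex $G$ of $\bB_I$-modules on $X^2$ gives Gysin maps
\[
\Delta_!\colon H^i(X,\Delta^*G)\longrightarrow H^{i+2d}(X^2,G).
\]
They satisfy $\Delta_!(1)=[\Delta]$ and, being natural in $G$, the projection formula
\begin{equation}\label{projection}
\Delta_!(\alpha)\cup\beta=\Delta_!(\alpha\cup\Delta^*\beta).
\end{equation}
\end{construction}

\begin{lemma}\label{diagonal}
We can write $[\Delta]=\sum_kp_1^*a_k\cup p_2^*b_k$ with homogeneous $a_k,b_k\in H^*(X,\Q_p)$ of complementary degrees. The element $c=\sum_k\tr(b_k)a_k$ of $H^0(X,\Q_p)=\Q_p$ is nonzero.
\end{lemma}

\begin{proof}
The complex $Rp_{1,*}\Q_p=f^*Rf_*\Q_p$ is constant by Corollary~\ref{primitive}. This gives the K\"unneth formula for $H^*(X^2,\Q_p)$, and hence the first claim. Let $\eta\in H^{2d}(X,\Q_p)$ have trace $1$. For degree reasons, $[\Delta]\cup p_1^*\eta=c\cdot p_1^*\eta\cup p_2^*\eta$. The left side is the image of $\eta$ under $\Tr_\Delta$, so its trace on $X^2$ is $1$. Thus $c\neq0$.
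\end{proof}

\section{Duality for period sheaves}\label{s:duality}

In this section $X$ is smooth, proper and connected of dimension $d$, and $L$ is a local system on $X$. We prove finiteness and duality for $L\otimes\bB_I$.

\subsection{\v{C}ech complexes}

\begin{lemma}\label{cover}
There is a $v$-cover $S\to X$ that trivializes $L$ and whose \v{C}ech nerve $S_\bullet$ consists of affinoid perfectoid spaces of countable type.
\end{lemma}

\begin{proof}
By Lemma~\ref{locsys}, there is an affinoid \'etale cover $U\to X$ with $L|_U=\Lambda[1/p]$. After refining it, each component of $U$ maps to a torus by a composite of rational embeddings and finite \'etale maps. Adjoin the $p^n$-th roots of the coordinates and trivialize $\Lambda/p^n$, for all $n$. The limit $S$ of this countable tower of finite \'etale covers is affinoid perfectoid \cite[Ex.~4.4, Lems.~4.5 and 4.6]{Sch13}. It has countable type and trivializes $L$.

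As $X$ is separated, $U\times_X\dots\times_XU$ is a Zariski closed subspace of the affinoid $U^{n+1}$. So $S_n$ is the vanishing locus of an ideal in the affinoid perfectoid space $S^{n+1}$, which has countable type. Such a locus is affinoid perfectoid, and $\cO(S^{n+1})\to\cO(S_n)$ has dense image \cite[Lem.~II.2.2]{Sch15}.
\end{proof}

For a local system $F$ that is trivial on $S$, let $K_I(F)$ be the \v{C}ech complex $(F\otimes\bB_I)(S_\bullet)$. Its terms are finite direct sums of copies of $B_I(S_n)$. By Proposition~\ref{basis} and Lemma~\ref{acyclic}, it is a complex of free Banach $B_I$-modules, and
\begin{align}
R\Gamma(X\times T,F\otimes\bB_I)&\simeq K_I(F)\hot B_I(T),\label{basechange}\\
R\Gamma(X^2,(F\boxtimes F')\otimes\bB_I)&\simeq K_I(F)\hot K_I(F')\label{kunneth}
\end{align}
for affinoid perfectoid $T$ and a second such local system $F'$. Indeed, the right sides are the \v{C}ech complex of $S_\bullet\times T$ and the total complex of the double \v{C}ech complex of $S_\bullet\times S_\bullet$. Cup products are computed by the usual formula on \v{C}ech cochains, applied in each factor in \eqref{kunneth}. In particular, they are continuous.

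\subsection{Poincar\'e duality}

By Corollary~\ref{primitive}, $R\Gamma(X,\bB_I)=R\Gamma(X,\Q_p)\otimes B_I$. So the trace extends linearly to a map $R\Gamma(X,\bB_I)\to B_I[-2d]$.

\begin{theorem}\label{periodPD}
The complex $K_I(L)$ is homotopy equivalent to a bounded complex of finite free $B_I$-modules. Cup product and trace define a perfect pairing
\[
R\Gamma(X,L^\vee\otimes\bB_I)\otimes_{B_I}R\Gamma(X,L\otimes\bB_I)\longrightarrow B_I[-2d].
\]
\end{theorem}

\begin{proof}
Write $K=K_I(L)$, $K'=K_I(L^\vee)$ and $K_0=K_I(\Q_p)$.

\step{1}{Construction of a compact operator.}
Choosing cocycles gives a quasi-isomorphism $H^*(X,\Q_p)\otimes B_I\to K_0$, where the source has zero differential. By Proposition~\ref{split} it has a continuous homotopy inverse. So the trace is represented by a continuous chain map $\tr\colon K_0\to B_I[-2d]$.

Regard $\mathrm{id}_L$ as a section of $\Delta^*(L\boxtimes L^\vee)$. By \eqref{kunneth}, the class $\Delta_!(\mathrm{id}_L)$ is represented by a cocycle $\delta$ of degree $2d$ in $K\hot K'$. Define a chain map
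\[
u\colon K\xrightarrow{\ \delta\otimes1\ }K\hot K'\hot K[2d]\xrightarrow{\ 1\otimes\cup\ }K\hot K_0[2d]\xrightarrow{\ 1\otimes\tr\ }K.
\]
Let $(e_k)$ be a basis of $K^i$. The component of $\delta$ in $K^i\hot K'^{\,2d-i}$ is $\sum_ke_k\otimes\delta_k$ with $\delta_k\to0$, and
\[
u^i(z)=\sum_k\tr(\delta_k\cup z)\,e_k .
\]
Thus $u^i$ is compact, and it vanishes unless $0\le i\le2d$.

\step{2}{The map $u$ is a quasi-isomorphism.}
Let $\alpha\in H^i(X,L\otimes\bB_I)$. The first two arrows in the definition of $u$ send $\alpha$ to $\Delta_!(\mathrm{id}_L)\cup p_2^*\alpha$, with $L^\vee\otimes L$ contracted in the second variable. This is a class with coefficients in $p_1^*L\otimes\bB_I$. Applying \eqref{projection} twice, and then Lemma~\ref{diagonal}, we get
\[
\Delta_!(\mathrm{id}_L)\cup p_2^*\alpha=\Delta_!(\alpha)=[\Delta]\cup p_1^*\alpha=\sum_kp_1^*(\alpha\cup a_k)\cup p_2^*b_k.
\]
The map $1\otimes\tr$ sends the right side to $c\alpha$, and $c\in\Q_p^\times$.

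\step{3}{Conclusion.}
Corollary~\ref{fredholm} now gives the first assertion, for $L$ and likewise for $L^\vee$. In particular, the termwise continuous dual $K'^*$ computes $R\Hom_{B_I}(K',B_I)$. Let $\phi\colon K\to K'^*[-2d]$ be the map induced by the pairing. By construction, $u$ is the composite of $\phi$ with the map $K'^*[-2d]\to K$ given by contraction against $\delta$. So $\phi$ has a left inverse in $D(B_I)$.

Now exchange $L$ and $L^\vee$. Since the cup product is commutative in the derived category, the transpose of $\phi$ has a left inverse too. As $K$ and $K'$ are perfect, this means that $\phi$ has a right inverse. Hence $\phi$ is an isomorphism.
\end{proof}

\section{Geometric duality}\label{s:geometric}

It remains to return to $\Q_p$-coefficients, to remove the smoothness assumption, and to prove the vanishing bound.

\subsection{The Fargues--Fontaine curve}

From now on, $I=[1,p]$ and $J=[p,p]$. There are two natural maps $\rho_0,\rho_1\colon B_I(S)\to B_J(S)$. The first is restriction. The second is restriction to $[1,1]$ followed by the Frobenius isomorphism $B_{[1,1]}(S)\simeq B_J(S)$. The adic Fargues--Fontaine curve $\mathrm{FF}_S$ is obtained from the annulus attached to $I$ by gluing its two boundary circles along Frobenius \cite[Prop.~II.1.16]{FS}. Following \cite[\S6.2]{LNRZ}, we record this gluing in a diagram.

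\begin{definition}
For a rigid-analytic space $Y$, consider the topos of diagrams $G=(G_I\rightrightarrows G_J)$ of sheaves on $Y_v$, with the sheaf of rings $\cB=(\rho_0,\rho_1\colon\bB_I\rightrightarrows\bB_J)$. Let $\tau$ be the morphism of ringed topoi to $(Y_v,\Q_p)$ whose direct image is the equalizer.
\end{definition}

Thus $R\tau_*G$ is the fiber of the difference of the two arrows, and $\tau^*L=L\otimes\cB$. Tensor products, and pushforwards along maps of rigid-analytic spaces, are computed termwise.

A complex $M$ of modules over the diagram $B_I\rightrightarrows B_J$ gives, by derived extension of scalars, a complex $\widetilde M$ of $\cB$-modules over $*$. We call $M$ \emph{cartesian} if both maps $M_I\otimes_{B_I,\rho_i}B_J\to M_J$ are isomorphisms. Cartesian diagrams of finitely generated (resp.\ finite free) modules are the same as coherent sheaves (resp.\ vector bundles) on $\mathrm{FF}_*$. For a vector bundle $M$, the value of $R\tau_*\widetilde M$ on an affinoid perfectoid $T$ is the analytic cohomology of the pullback of $M$ to $\mathrm{FF}_T$ \cite[proof of Prop.~II.2.1]{FS}.

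\begin{theorem}[Fargues--Scholze, Le Bras, Ansch\"utz--Le Bras]\label{ALB}
We have $R\tau_*\cB=\Q_p$. If $M$ is a vector bundle, then $R\tau_*\widetilde M$ belongs to $D^b_\BC$, and the cup product induces an isomorphism
\begin{equation}\label{serre}
R\tau_*R\cHom_\cB(\widetilde M,\cB)\longrightarrow R\cHom(R\tau_*\widetilde M,\Q_p).
\end{equation}
\end{theorem}

The three assertions are \cite[Prop.~II.2.5]{FS}, \cite[Th.~7.1]{LB}, and the full faithfulness theorem \cite[Cor.~3.11]{ALB} (Cor.~3.10 on arXiv) applied over all $T$. As noted in \cite[\S6.3]{LNRZ}, cohomology on the curve in the last reference is to be read in the analytic topology.

\begin{corollary}\label{ALBperfect}
Let $M$ be a cartesian complex such that $M_I$ is perfect. Then $\widetilde M$ is dualizable, $R\tau_*\widetilde M$ belongs to $D^b_\BC$, and \eqref{serre} is an isomorphism.
\end{corollary}

\begin{proof}
The complexes with these three properties form a triangulated subcategory containing the vector bundles. Since $B_I$ is principal, the maps $\rho_i$ are flat, so the finitely many nonzero cohomology diagrams of $M$ are coherent sheaves on $\mathrm{FF}_*$. A coherent sheaf is an extension of a vector bundle by a torsion sheaf. A torsion sheaf is a successive extension of skyscrapers, each of which is the quotient of the structure sheaf by a line bundle.
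\end{proof}

\subsection{Smooth spaces}

\begin{proposition}\label{smooth}
Let $f\colon X\to *$ be smooth, proper and connected of dimension $d$, and let $L$ be a local system. Then $Rf_*L\in D^b_\BC$, and $\PD_f\colon Rf_*L^\vee[2d]\to R\cHom(Rf_*L,\Q_p)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $M=(K_I(L)\rightrightarrows K_J(L))$. The basis in Proposition~\ref{basis} does not depend on the interval, and Frobenius carries a basis for $[1,1]$ to a basis for $J$. Hence $K_I(L)\hot_{B_I,\rho_i}B_J\simeq K_J(L)$ for $i=0,1$. Completed tensor products preserve homotopy equivalences. By Theorem~\ref{periodPD}, the completed tensor products here and in \eqref{basechange} therefore agree with the ordinary derived ones. So $M$ is cartesian, $M_I$ is perfect, and $\widetilde M\simeq Rf_*\tau^*L$. The same holds for $L^\vee$.

By Corollary~\ref{primitive}, $\tau^*Rf_*\Q_p\simeq Rf_*\cB$. So $\tau^*\Tr_f$ is a map $Rf_*\cB[2d]\to\cB$, and together with the cup product it induces
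\[
Rf_*\tau^*L^\vee[2d]\longrightarrow R\cHom_\cB(\widetilde M,\cB).
\]
As $\widetilde M$ is dualizable, the target is computed termwise. The two terms of this map are base changes of the isomorphisms in Theorem~\ref{periodPD} for $I$ and $J$, so it is an isomorphism.

Finally, $R\tau_*\tau^*L=L$ by Theorem~\ref{ALB}, and $R\tau_*Rf_*=Rf_*R\tau_*$. Thus $Rf_*L=R\tau_*\widetilde M$, which lies in $D^b_\BC$ by Corollary~\ref{ALBperfect}. The same corollary gives isomorphisms
\[
Rf_*L^\vee[2d]\xrightarrow{\ \sim\ }R\tau_*R\cHom_\cB(\widetilde M,\cB)\xrightarrow{\ \sim\ }R\cHom(Rf_*L,\Q_p).
\]
Their composite is $\PD_f$, because cup products are compatible with composition of pushforwards and $R\tau_*\tau^*\Tr_f=\Tr_f$.
\end{proof}

\subsection{Singular spaces}

As in \cite[\S7]{LRZ} and \cite[\S7]{LNRZ}, we use resolution of singularities. Allowing Zariski-constructible coefficients turns the reduction into a statement about generators of a triangulated category.

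\begin{proposition}\label{singular}
Let $f\colon X\to *$ be proper and let $L$ be a local system. Then $Rf_*L\in D^b_\BC$, and $\PD_f$ is an isomorphism for $L$.
\end{proposition}

\begin{proof}
For $F\in D_\zc(X)$, the pairing $\bD_XF\otimes F\to\omega_X$ and the trace $\Tr_f$ induce a map
\[
\theta_F\colon Rf_*(L^\vee\otimes_{\Z_p}\bD_XF)\longrightarrow R\cHom\bigl(Rf_*(L\otimes_{\Z_p}F),\Q_p\bigr).
\]
This is a natural transformation of exact functors. So the objects $F$ such that $\theta_F$ is an isomorphism and $Rf_*(L\otimes F)\in D^b_\BC$ form a triangulated subcategory $\mathcal C$. We must show that $\Z_p\in\mathcal C$. We prove more generally that $Rg_*\Z_p\in\mathcal C$ for every proper $g\colon Y\to X$, by induction on $\dim Y$.

Suppose first that $Y$ is smooth; we may assume that it is connected. By \eqref{verdier} and the projection formula for local systems,
\[
L\otimes Rg_*\Z_p\simeq Rg_*g^*L,\qquad L^\vee\otimes\bD_XRg_*\Z_p\simeq Rg_*(g^*L^\vee\otimes\omega_Y),
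\]
and the pairing between them is the cup product followed by $\Tr_g$. Since $\Tr_f\circ Rf_*\Tr_g=\Tr_{fg}$, the map $\theta_{Rg_*\Z_p}$ is $\PD_{fg}$ for $g^*L$. So Proposition~\ref{smooth} applies.

In general we may assume that $Y$ is reduced, since this does not change its $v$-site. By \cite[Th.~5.2.2]{Tem}, there is a proper map $\pi\colon Y'\to Y$ with $Y'$ smooth that is an isomorphism outside a Zariski closed subspace $i\colon Z\to Y$, where $Z$ and $Z'=\pi^{-1}(Z)$ have smaller dimension than $Y$. Let $k\colon Z'\to Y$ be the induced map. The restriction maps give an exact triangle
\[
\Z_p\longrightarrow R\pi_*\Z_p\oplus Ri_*\Z_p\longrightarrow Rk_*\Z_p.
\]
Indeed, it suffices to check this modulo $p$. Then all terms are \'etale by Theorem~\ref{torsion}(ii), so we may pull back to a geometric point of $Y$. Such a point factors through $Z$ or through its complement, and the claim is clear in both cases. Now apply $Rg_*$, and use the smooth case for $Y'$ and the induction hypothesis for $Z$ and $Z'$.
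\end{proof}

\subsection{Cohomological dimension}

In \cite[\S6.6]{LNRZ} the vanishing bound is deduced from duality. The following argument does not use duality or finiteness.

\begin{proposition}\label{vanishing}
Let $f\colon X\to *$ be proper of dimension $d$ and let $L$ be a local system. Then $R^if_*L=0$ for $i>2d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{locsys}, there is an affinoid \'etale cover $j\colon U\to X$ with $j^*L=\Lambda[1/p]$. Let $L^+$ be the image of $j_!\Lambda\to L$, where $j_!$ is the left adjoint of $j^*$.

\step{1}{The sheaf $L^+$ is derived $p$-complete, $L^+/p$ is \'etale, and $L^+[1/p]=L$.}
We may check this on $U$. Let $q_1,q_2\colon U\times_XU\to U$ be the projections, so that $j^*L^+$ is the image of $q_{1,!}q_2^*\Lambda\to j^*L$. As $U\times_XU$ is quasi-compact, $q_2^*\Lambda\subset p^{-N}q_1^*\Lambda$ for some $N$. Hence
\[
\Lambda\subset j^*L^+\subset p^{-N}\Lambda.
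\]
The quotient $j^*L^+/\Lambda$ is the image of the map of \'etale sheaves $q_{1,!}q_2^*(\Lambda/p^N)\to p^{-N}\Lambda/\Lambda$. So $j^*L^+$ is an extension of an \'etale sheaf killed by $p^N$ by $\Lambda$, which gives all three claims.

\step{2}{Conclusion.}
Let $T$ be a strictly totally disconnected perfectoid space. The stalks of the \'etale higher direct images of $L^+/p$ along $X\times T\to T$ are the groups $H^i(X\times\Spa(C',C'^+),L^+/p)$, for the geometric points $\Spa(C',C'^+)$ of $T$ \cite[Prop.~14.9]{Sch17}. They vanish for $i>2d$, by Huber's bound for torsion sheaves on a proper space of relative dimension $d$ \cite[Prop.~5.5.8]{Hub}. Since $T$ has no higher \'etale cohomology, $H^i(X\times T,L^+/p)=0$ for $i>2d$. By Nakayama the same holds for $L^+$, and then for $L=L^+[1/p]$. Such $T$ form a basis of $*_v$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
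As $X$ is quasi-compact, $\cE$ is bounded. By Lemma~\ref{locsys}, it is a finite successive extension of complexes $L[-i]$, with $L$ a local system and $r\le i\le r'$. Both assertions are stable under extensions, so they follow from Propositions~\ref{singular} and~\ref{vanishing}.
\end{proof}

\end{document}
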